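\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

\newcommand{\CK}{\mathcal T}
\newcommand{\Kf}{\mathcal K}
\newcommand{\Pf}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CH}{\mathbb C\mathrm H}
\newcommand{\HH}{\mathbb H\mathrm H}
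\newcommand{\OH}{\mathbb O\mathrm H}
\newcommand{\lrc}{\mathbin{\lrcorner}}
\DeclareMathOperator{\ad}{ad}

\title[Conformal Killing forms on symmetric spaces]{Conformal Killing Forms of Arbitrary Degree on Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the conformal Killing $p$-forms, $2\le p\le n-2$, on every simply connected Riemannian symmetric space of dimension $n$, compact or not. On an irreducible space of non-constant curvature they are parallel, except in even degrees on $\CP^m$ and its dual, and in degrees $2$ and $n-2$ on $\HP^q$ and its dual.
\end{abstract}

\subjclass[2020]{53C25, 53C35}
\keywords{conformal Killing forms, twistor forms, symmetric spaces, Iwasawa decomposition}

\maketitle

\section{Introduction}

The \emph{conformal Killing $p$-forms} of a Riemannian manifold $(M^n,g)$ with Levi-Civita connection $\nabla$ are the solutions $\psi$ of
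\begin{equation}\label{eq:twistor}
 \nabla_X\psi=\frac1{p+1}X\lrc d\psi-\frac1{n-p+1}X^\flat\wedge\delta\psi,\qquad X\in TM.
\end{equation}
Coclosed solutions are called \emph{Killing forms}, and their Hodge duals, the closed solutions, are called \emph{$*$-Killing forms}. We write $\CK^p(M)\supset\Kf^p(M)\supset\Pf^p(M)$ for the spaces of conformal Killing, Killing and parallel $p$-forms. In degrees $1$ and $n-1$ the equation describes conformal vector fields, and on a symmetric space with non-zero Weyl tensor these are Killing, since that tensor has constant norm. We shall therefore be concerned with the range $2\le p\le n-2$.

Belgun, Moroianu and Semmelmann \cite{BMS} proved that non-parallel Killing forms of degree at least $2$ occur on a simply connected symmetric space of compact type only in the presence of a spherical de Rham factor. For conformal Killing forms there are further examples. Those of $\CP^m$ exist in every even degree. They appear in the description of conformal Killing forms on compact K\"ahler manifolds by Hamiltonian $2$-forms, obtained in \cite{MSKahler} and completed for $m\ge3$ in \cite{NS}. David and Pontecorvo \cite{DP} found the conformal Killing $2$-forms of $\HP^q$, and showed that on all other compact quaternionic-K\"ahler manifolds such forms are parallel; a local version for forms compatible with the quaternionic structure is in \cite{David}. Compact Riemannian products were treated in \cite{MSProducts}.

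Recently Moroianu and Semmelmann \cite{MS} proved that $\mathbb S^n$, $\CP^m$ and $\HP^q$ are the only compact simply connected symmetric spaces with a non-Killing conformal Killing $2$-form. Their proof rests on the fact that $\delta\psi$ is a Killing field when $p=2$. This has no counterpart in higher degree, and they leave the case $p\ge3$ open.

In this paper we solve the problem in all degrees, and we also remove the compactness assumption. Below, the Euclidean part of $M$ is counted as a single de Rham factor, and $\pi_F$ is the projection onto a factor $F$.

\begin{ath}\label{thm:main}
Let $(M^n,g)$ be a simply connected Riemannian symmetric space with isometry algebra $\g$, and let $2\le p\le n-2$.
\begin{enumerate}
\item[(i)] If $M$ is conformally flat, then $\dim\CK^p(M)=\binom{n+2}{p+1}$.
\item[(ii)] If $M$ is homothetic to $\CP^m$ or $\CH^m$, $m\ge2$, then the $\g$-module $\CK^p(M)/\Pf^p(M)$ is isomorphic to $\g$ for $p$ even, and is zero for $p$ odd.
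\item[(iii)] If $M$ is homothetic to $\HP^q$ or $\HH^q$, $q\ge2$, then $\CK^p(M)/\Pf^p(M)$ is isomorphic to $\g$ for $p\in\{2,n-2\}$, and is zero for all other $p$.
\item[(iv)] In all remaining cases
\[
 \CK^p(M)=\Pf^p(M)+\sum_F\Big(\pi_F^*\Kf^p(F)+*\,\pi_F^*\Kf^{n-p}(F)\Big),
\]
where $F$ runs over the de Rham factors of constant curvature. In particular $\CK^p(M)=\Pf^p(M)$ if $M$ is irreducible.
\end{enumerate}
Moreover, every conformal Killing $p$-form on a connected open subset of $M$ extends to $M$.
\end{ath}

By the last statement, the theorem gives the local solutions of \eqref{eq:twistor} on any locally symmetric space. In the compact case it answers, in every degree, the question raised in \cite{MS} of when conformal Killing forms split into a Killing and a $*$-Killing part.

\begin{ecor}\label{cor:compact}
Let $M^n$ be a compact simply connected symmetric space and let $2\le p\le n-2$.
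\begin{enumerate}
\item[(a)] Every conformal Killing $p$-form on $M$ is the sum of a Killing form and a $*$-Killing form, unless, up to homothety, $M=\CP^m$ and $p$ is even, or $M=\HP^q$ and $p\in\{2,n-2\}$, where $m,q\ge2$. In these two cases no non-parallel conformal Killing $p$-form is such a sum.
\item[(b)] There is a conformal Killing $p$-form which is not Killing if and only if one of these two cases occurs or $M$ has a de Rham factor $\mathbb S^k$ with $k>n-p$.
\end{enumerate}
\end{ecor}

For $p=2$, part (b) is the theorem of \cite{MS} in dimension $n\ge4$; that theorem is not used here.

The idea of the proof is to pass to the non-compact dual and to look only at highest weight vectors of the finite-dimensional module $\CK^p(M)$. On the solvable Iwasawa group such a vector is an exponential times a left-invariant form, so \eqref{eq:twistor} becomes a linear equation in an exterior algebra (Proposition~\ref{prop:algebraic}). In rank at least $2$ a short argument with restricted roots shows that it has no solution. This argument is uniform and makes no use of Cartan's list. In rank one we solve the equation explicitly. With the single exception of the quaternionic $2$-forms and their duals, a solution has to be parallel for a conformally related metric, and what remains is a holonomy computation. Products are handled in the last section by local arguments.

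\section{Preliminaries}\label{sec:prelim}

Vectors and $1$-forms are identified by the metric. Equation \eqref{eq:twistor} holds if and only if
\begin{equation}\label{eq:ab}
 \nabla_X\psi=X\lrc\alpha+X\wedge\beta
\end{equation}
for some forms $\alpha$ and $\beta$, which are then equal to $\frac1{p+1}d\psi$ and $-\frac1{n-p+1}\delta\psi$. We shall often use that for a vector $X\ne0$ the operators $X\lrc$ and $X\wedge$ have complementary images.

A $2$-form $\eta$ on a Euclidean space $E$ is identified with the skew-symmetric endomorphism $X\mapsto X\lrc\eta$. We denote by $\eta_*$ its extension to $\Lambda E$ as a derivation. Thus $[\eta_*,\eta'_*]=(\eta_*\eta')_*$ and
\[
 (X\wedge Y)_*\varphi=Y\wedge(X\lrc\varphi)-X\wedge(Y\lrc\varphi).
\]
If $E=E'\oplus E''$ is a non-trivial orthogonal splitting, then $E'\wedge E''$ generates the Lie algebra $\so(E)$. A $p$-form annihilated by $\so(E)$ vanishes if $0<p<\dim E$.

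We need the following facts from \cite{Semmelmann} (see also \cite{GS}), valid for $n\ge3$ and $1\le p\le n-1$. Conformal Killing $p$-forms correspond bijectively to the parallel sections of a natural connection, built from $\nabla$ and the curvature, on a vector bundle of rank $\binom{n+2}{p+1}$. This bound for $\dim\CK^p$ is attained on $\mathbb S^n$, where every solution is the sum of a Killing and a $*$-Killing form. Finally, if $\psi$ is conformal Killing for $g$, then $e^{(p+1)f}\psi$ is conformal Killing for $e^{2f}g$.

\begin{elem}\label{lem:extension}
On a simply connected symmetric space $M$ of dimension $n\ge3$, a conformal Killing $p$-form, $1\le p\le n-1$, defined on a connected open subset is real analytic and extends uniquely to $M$.
\end{elem}

\begin{proof}
The connection above is real analytic and invariant under isometries, so its parallel sections are analytic. Let $E_x$ be the space of values at $x$ of the parallel sections defined near $x$. By homogeneity, $\dim E_x$ does not depend on $x$. Parallel sections extending a basis of $E_x$ are pointwise independent, so they span $E_y$ for $y$ near $x$. Hence $E$ is a parallel subbundle on which the connection is flat. As $M$ is simply connected, $E$ is trivialized by global parallel sections.
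\end{proof}

The next lemma is the usual duality principle. See \cite{MN} for a reduction of this kind in the setting of symmetric Killing tensors.

\begin{elem}\label{lem:duality}
Let $M$ and $M^*$ be dual simply connected irreducible symmetric spaces of dimension $n\ge3$, and let $1\le p\le n-1$. There is an isomorphism of $\g^{\C}$-modules $\CK^p(M)\otimes\C\simeq\CK^p(M^*)\otimes\C$ which preserves the subspaces of Killing forms and of parallel forms.
\end{elem}

\begin{proof}
Let $\g=\kk\oplus\m$ and $\g^*=\kk\oplus i\m$ be the symmetric decompositions. In normal coordinates $x\in\m$ the metric of $M$ is
\[
 g_x(U,U)=\langle\Phi(x)U,\Phi(x)U\rangle,\qquad \Phi(x)=\sum_{j\ge0}\frac{(\ad x)^{2j}}{(2j+1)!},
\]
and the Killing fields are also given by universal power series in $\ad x$. These objects extend holomorphically to a neighbourhood of $0$ in $\m^\C$. On $i\m$ they restrict to $-g^*$ and to the Killing fields of $M^*$. Holomorphic extension followed by restriction is a bijection between germs of analytic complex-valued forms on $\m$ and on $i\m$. It is $\g^\C$-equivariant and commutes with the covariant derivative. The conditions of being conformal Killing, Killing or parallel are not affected by a change of sign of the metric, so the claim follows from Lemma~\ref{lem:extension}.
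\end{proof}

By \cite[Thm.~1.1]{BMS}, on a simply connected irreducible symmetric space of compact type other than a sphere, Killing forms of degree at least $2$ are parallel. Together with Lemma~\ref{lem:duality} and Hodge duality this gives the following.

\begin{elem}\label{lem:BMS}
On a simply connected irreducible symmetric space $M^n$ of non-constant curvature, Killing forms of degree $\ge2$ and $*$-Killing forms of degree $\le n-2$ are parallel.
\end{elem}

\section{The case of irreducible symmetric spaces}\label{sec:irreducible}

In Sections \ref{sec:irreducible}--\ref{sec:rankone}, $M=G/K$ is an irreducible symmetric space of non-compact type and $2\le p\le n-2$. The Lie algebra $\g=\kk\oplus\m$ is simple, and we denote its Cartan involution by $\sigma$. The facts about restricted roots used below can be found in \cite[Ch.~VI]{Knapp}.

Choose a maximal abelian subspace $\fa\subset\m$ and a set $\Sigma^+$ of positive restricted roots, and put
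\[
 \fn=\bigoplus_{\lambda\in\Sigma^+}\g_\lambda,\qquad \fs=\fa\oplus\fn .
\]
The group $S=N\exp\fa$ acts simply transitively on $M$. We thus regard $M$ as $S$ with a left-invariant metric, for which the projection $\fs\to\m$, $X\mapsto X_\m=\frac12(X-\sigma X)$, is an isometry. The spaces $\fa$ and $\g_\lambda$ are mutually orthogonal. Linear forms on $\fa$ are viewed as vectors in $\fa$, and elements of $\Lambda\fs$ as left-invariant forms. On left-invariant vector fields the Levi-Civita connection is
\begin{equation}\label{eq:LC}
 (\nabla_XY)_\m=[X_\kk,Y_\m]=\tfrac14[X+\sigma X,Y-\sigma Y],
\end{equation}
since this formula defines a metric connection without torsion. In particular
\begin{equation}\label{eq:LC2}
 \nabla_H=0\quad(H\in\fa),\qquad \nabla_X=(X\wedge\lambda)_*+\nabla^N_X\quad(X\in\g_\lambda),
\end{equation}
where $\nabla^N$ is the Levi-Civita connection of $N$, extended by zero on $\fa$.

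The $G$-invariant forms on $M$ are exactly the parallel ones. By complete reducibility,
\[
 \CK^p(M)=\Pf^p(M)\oplus\W,
\]
where $\W$ is the sum of the non-trivial irreducible submodules. Let $\W^\fn\subset\W$ be the subspace annihilated by $\fn$. For $\mu\in\fa$ we write $e^\mu$ for the character of $S$ which is trivial on $N$ and takes the value $e^{\mu(H)}$ at $\exp H$.

\begin{epr}\label{prop:algebraic}
The space $\W^\fn$ is spanned by the forms $e^{-\mu}\varphi$ such that $\mu\in\fa\setminus\{0\}$, $\varphi\in\Lambda^p\fs$, and
\begin{equation}\label{eq:alg}
 \nabla_X\varphi-\mu(X)\varphi=X\lrc\alpha+X\wedge\beta\qquad\text{for all }X\in\fs
\end{equation}
holds for some $\alpha\in\Lambda^{p+1}\fs$ and $\beta\in\Lambda^{p-1}\fs$. If $\W^\fn=0$, then $\W=0$.
\end{epr}

\begin{proof}
In an irreducible $\g$-module of finite dimension, the vectors annihilated by $\fn$ form the weight space of the highest restricted weight. This weight is real, and it is non-zero unless the module is trivial. So $\W^\fn$ is non-zero if $\W$ is, and it is spanned by forms satisfying
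\[
 (L_{x^{-1}})^*\psi=e^\mu(x)\psi\qquad(x\in S)
\]
with $\mu\ne0$. This condition means that $\varphi=e^\mu\psi$ is left-invariant. Since $d(e^{-\mu})=-e^{-\mu}\mu$, equation \eqref{eq:ab} for $e^{-\mu}\varphi$ is equivalent to \eqref{eq:alg}. Conversely, a solution of \eqref{eq:alg} with $\mu\ne0$ gives an $N$-invariant vector of non-zero weight in $\CK^p(M)$, and such a vector lies in $\W^\fn$.
\end{proof}

Note that if $\varphi$ solves \eqref{eq:alg}, then so does $*\varphi$, with the same $\mu$.

\section{Spaces of higher rank}\label{sec:higher}

\begin{epr}\label{prop:higher}
If $M$ has rank $r\ge2$, then $\W=0$.
\end{epr}

\begin{proof}
Suppose that $\varphi\ne0$ solves \eqref{eq:alg} with $\mu\ne0$. We grade $\Lambda\fs=\Lambda\fa\otimes\Lambda\fn$ by the degree in $\fa$.

Taking $X=H\in\fa$ orthogonal to $\mu$ in \eqref{eq:alg} gives $H\lrc\alpha=0$ and $H\wedge\beta=0$. Taking $X=\mu$ gives $\varphi=\varphi_1+\varphi_2$, where
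\[
 \varphi_1=-|\mu|^{-2}\mu\lrc\alpha,\qquad\varphi_2=-|\mu|^{-2}\mu\wedge\beta .
\]
It follows that $\varphi_1$ and $\alpha_0:=\alpha+\mu\wedge\varphi_1$ have $\fa$-degree $0$, while $\varphi_2$ and $\beta_0:=\beta+\mu\lrc\varphi_2$ have $\fa$-degree $r$. After replacing $\varphi$ by $*\varphi$ and $p$ by $n-p$ if necessary, we may assume that $\varphi_1\ne0$.

For $X\in\g_\lambda$, equations \eqref{eq:LC2} and \eqref{eq:alg} yield
\begin{multline*}
 \big(\nabla^N_X\varphi_1-X\lrc\alpha_0\big)+(\lambda-\mu)\wedge(X\lrc\varphi_1)\\
 -X\wedge\big((\lambda-\mu)\lrc\varphi_2\big)+\big(\nabla^N_X\varphi_2-X\wedge\beta_0\big)=0 .
\end{multline*}
The four terms have $\fa$-degrees $0$, $1$, $r-1$ and $r$. Moreover the second is in the image of $X\lrc$ and the third in the image of $X\wedge$. Hence all four vanish, also when $r=2$. From the second we get $X\lrc\varphi_1=0$ whenever $\lambda\ne\mu$. Together with the first, this gives
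\begin{equation}\label{eq:killingN}
 \mu\in\Sigma^+,\qquad\varphi_1\in\Lambda^p\g_\mu,\qquad\nabla^N_X\varphi_1=X\lrc\alpha_0\quad(X\in\fn).
\end{equation}

The restricted root system is irreducible of rank at least $2$, so some $\lambda\in\Sigma^+$ is neither proportional nor orthogonal to $\mu$. Fix $Y\in\g_\lambda\setminus\{0\}$. For $X\in\g_\mu$, formula \eqref{eq:LC} shows that $\nabla^N_X$ maps $\g_\mu$ into $\g_{2\mu}$. Therefore $Y\lrc\nabla^N_X\varphi_1=0$, and by \eqref{eq:killingN}
\begin{equation}\label{eq:contr}
 X\lrc\nabla^N_Y\varphi_1=0\qquad\text{for all }X\in\g_\mu .
\end{equation}
On the other hand, if $(e_j)$ is an orthonormal basis of $\g_\mu$, then
\[
 \nabla^N_Y\varphi_1=\sum_j\nabla_Ye_j\wedge(e_j\lrc\varphi_1).
\]
By \eqref{eq:LC} the vectors $\nabla_Ye_j$ have components only in the root spaces of $\lambda+\mu$ and $\pm(\lambda-\mu)$, so they are orthogonal to $\g_\mu$. Choose $X_2,\dots,X_p\in\g_\mu$ such that
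\[
 U:=\sum_j\varphi_1(e_j,X_2,\dots,X_p)\,e_j\ne0 .
\]
Contracting $\nabla^N_Y\varphi_1$ with $X_2,\dots,X_p$ gives $\pm\nabla_YU$. Since $p\ge2$, this vanishes by \eqref{eq:contr}. Thus $[Y+\sigma Y,U-\sigma U]=0$.

The four terms of this bracket have the distinct weights $\pm\lambda\pm\mu$, so each of them is zero. Hence $U$ commutes with $Y$ and $\sigma Y$, and therefore with $[Y,\sigma Y]$, which is a non-zero multiple of $\lambda\in\fa$. As $U\in\g_\mu$, this forces $\langle\lambda,\mu\rangle=0$, a contradiction.
\end{proof}

\section{The complex, quaternionic and octonionic cases}\label{sec:rankone}

Now let $M$ be $\CH^m$, $\HH^q$ or $\OH^2$, with $m,q\ge2$ and with curvature in $[-4,-1]$. We recall the structure of $\fs$ from \cite[Ch.~3--4]{BTV}, up to scaling. There is an orthogonal splitting $\fs=\R\xi\oplus\fv\oplus\fz$ with $|\xi|=1$, $\fa=\R\xi$ and $\fn=\fv\oplus\fz$, where $s:=\dim\fz$ equals $1$, $3$ or $7$ respectively. For an orthonormal basis $Z_1,\dots,Z_s$ of $\fz$ and for $V,V'\in\fv$, the non-zero brackets are
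\[
 [\xi,V]=V,\qquad[\xi,Z_i]=2Z_i,\qquad[V,V']=2\sum_i\langle J_iV,V'\rangle Z_i ,
\]
where $J_1,\dots,J_s$ are anticommuting orthogonal complex structures on $\fv$. If $s=3$ we can assume that $J_1J_2=J_3$. If $s=7$, the $28$ endomorphisms $J_i$ and $J_iJ_j$, $i<j$, are linearly independent, because they span the image of a non-trivial representation of the simple Lie algebra $\mathfrak{spin}(8)$.

Let $\omega_i\in\Lambda^2\fv$ be the $2$-form with $V\lrc\omega_i=J_iV$. By the Koszul formula,
\[
 \nabla^N_V=\sum_j(J_jV\wedge Z_j)_*,\qquad\nabla^N_{Z_i}=-(\omega_i)_* .
\]
The exterior differential of $N$ acts on $\Lambda\fn$ by $d_N=-2\sum_j\omega_j\wedge Z_j\lrc$. For $A\in\Lambda\fn$ we denote by $A^{a,b}$ the component in $\Lambda^a\fv\otimes\Lambda^b\fz$. This bigrading is also the basic tool in the study of left-invariant conformal Killing forms on $2$-step nilpotent groups \cite{dBM}.

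Let $\varphi\ne0$ solve \eqref{eq:alg} with $\mu=\nu\xi\ne0$. Then \emph{$\nu$ is a positive integer}, because $\xi$ and $Z_1$ belong to an $\mathfrak{sl}_2$-triple with $[\xi,Z_1]=2Z_1$, and $Z_1$ annihilates $e^{-\mu}\varphi\in\CK^p(M)$. We set
\[
 D_X=\nabla_X-(X\wedge\mu)_*,\qquad\alpha'=\alpha+\mu\wedge\varphi,\qquad\beta'=\beta+\mu\lrc\varphi .
\]
Equation \eqref{eq:alg} is then equivalent to
\begin{equation}\label{eq:D}
 D_X\varphi=X\lrc\alpha'+X\wedge\beta'\qquad(X\in\fs).
\end{equation}
Geometrically, $D$ is the Levi-Civita connection of $e^{2\mu}g$, written in the rescaled left-invariant frame. By \eqref{eq:LC2} we have $D_\xi=0$ and
\[
 D_X=c_X(X\wedge\xi)_*+\nabla^N_X,\qquad
 c_X=\begin{cases}1-\nu,&X\in\fv,\\ 2-\nu,&X\in\fz.\end{cases}
\]
From $D_\xi=0$ we get $\alpha'\in\Lambda\fn$ and $\beta'=\xi\wedge\gamma$ with $\gamma\in\Lambda\fn$. Write $\varphi=A+\xi\wedge B$ with $A,B\in\Lambda\fn$. What remains of \eqref{eq:D} is the following system, for $X$ in $\fv$ or in $\fz$:
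\begin{align}
 \nabla^N_XA-c_X\,X\wedge B&=X\lrc\alpha',\label{eq:A}\\
 \nabla^N_XB+c_X\,X\lrc A&=-X\wedge\gamma.\label{eq:B}
\end{align}

\subsection{Reduction to parallel forms}

\begin{elem}\label{lem:alpha}
If $\alpha'\ne0$, then $s=3$, $p=2$, $\nu=2$ and $A^{0,2}\ne0$. If $\beta'\ne0$, then $s=3$, $p=n-2$ and $\nu=2$.
\end{elem}

\begin{proof}
The Hodge star commutes with $D_X$ and exchanges the two terms on the right of \eqref{eq:D}, so it is enough to prove the first statement. Take the wedge product of \eqref{eq:A} and of \eqref{eq:B} with $X$, and sum over an adapted orthonormal basis of $\fn$. This gives
\begin{equation}\label{eq:dN}
 d_NA=(p+1)\alpha',\qquad d_NB^{a-2,b+1}=\big((\nu-1)a+(\nu-2)b\big)A^{a,b}.
\end{equation}
Thus $A^{a,b}$ is $d_N$-closed whenever the coefficient on the right is non-zero. It is also closed when $b=0$. Since $\nu$ is a positive integer, the coefficient can vanish with $b\ge1$ only if $\nu=2$ and $a=0$. So $\alpha'\ne0$ implies that $\nu=2$ and $A^{0,p}\ne0$, whence $2\le p\le s$. In this case \eqref{eq:dN} gives
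\[
 \alpha'=-\frac2{p+1}\sum_j\omega_j\wedge(Z_j\lrc A^{0,p}),\qquad
 A^{2,p-2}=-\sum_j\omega_j\wedge(Z_j\lrc B^{0,p-1}).
\]
We insert these expressions in the component of bidegree $(2,p-2)$ of \eqref{eq:A} with $X=Z_i$, noting that $c_{Z_i}=0$. The $2$-form $(\omega_i)_*\omega_j$ corresponds to $[J_i,J_j]$, so we obtain in $\so(\fv)\otimes\Lambda^{p-2}\fz$
\begin{equation}\label{eq:clifford}
 \sum_{j\ne i}J_iJ_j\otimes(Z_j\lrc B^{0,p-1})=-\frac1{p+1}\sum_{j\ne i}J_j\otimes(Z_i\lrc Z_j\lrc A^{0,p}).
\end{equation}
If $s=7$, linear independence gives $Z_i\lrc Z_j\lrc A^{0,p}=0$ for all $i,j$, so $A^{0,p}=0$. If $s=p=3$, the coefficient of $J_3$ in \eqref{eq:clifford} for $i=1$ gives
\[
 Z_2\lrc B^{0,2}=-\tfrac14Z_1\lrc Z_3\lrc A^{0,3},
\]
and contraction with $Z_2$ shows that $A^{0,3}=0$. Only $s=3$, $p=2$ is left.
\end{proof}

\begin{elem}\label{lem:holonomy}
If $\alpha'=0$ and $\beta'=0$, then $s=1$, $\nu=2$, $p=2k$, and $\varphi$ is a multiple of $(\omega_1-\xi\wedge Z_1)^k$. Conversely, for $s=1$ and $\nu=2$ these forms satisfy $D\varphi=0$.
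\end{elem}

\begin{proof}
We have $D_V=(\eta_V)_*$ and $D_{Z_i}=(\zeta_i)_*$, where
\[
 \eta_V=(1-\nu)V\wedge\xi+\sum_jJ_jV\wedge Z_j,\qquad\zeta_i=(2-\nu)Z_i\wedge\xi-\omega_i .
\]
So $D\varphi=0$ if and only if $\varphi$ is annihilated by the Lie algebra $\fh\subset\so(\fs)$ generated by these elements. The endomorphism $\zeta_i$ sends $\xi$ to $(\nu-2)Z_i$, $Z_j$ to $(2-\nu)\delta_{ij}\xi$, and $V$ to $-J_iV$. Hence
\begin{align*}
 (\zeta_i)_*\eta_V&=J_iV\wedge\xi+\big(1-(1-\nu)(2-\nu)\big)V\wedge Z_i-\sum_{j\ne i}J_iJ_jV\wedge Z_j,\\
 \eta_{J_iV}&=(1-\nu)J_iV\wedge\xi-V\wedge Z_i-\sum_{j\ne i}J_iJ_jV\wedge Z_j .
\end{align*}
The difference of these two elements of $\fh$ is $\nu\big(J_iV\wedge\xi+(3-\nu)V\wedge Z_i\big)$. Dividing by $\nu$ and replacing $V$ by $-J_iV$, we find
\[
 V\wedge\xi+(\nu-3)J_iV\wedge Z_i\in\fh .
\]
Summing over $i$ and subtracting $(\nu-3)\eta_V$ yields
\[
 \big(s-1+(\nu-2)^2\big)\,V\wedge\xi\in\fh .
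\]

Suppose that $(s,\nu)\ne(1,2)$. Then $\fh$ contains $\fv\wedge\xi$, and therefore also $\sum_jJ_jV\wedge Z_j$. For $|V|=1$, applying $(J_iV\wedge\xi)_*$ to the latter gives $\xi\wedge Z_i$. Thus $\fh$ contains $\fn\wedge\xi$, so $\fh=\so(\fs)$. This is impossible, as $\varphi\ne0$.

Now let $(s,\nu)=(1,2)$, and let $I$ be the complex structure on $\fs\simeq\C^m$ with fundamental form $\omega_1-\xi\wedge Z_1$. The elements $\eta_V=-(V\wedge\xi+IV\wedge I\xi)$ form the off-diagonal part of $\mathfrak u(m)$ for the splitting $\fs=\fv\oplus\C\xi$, so they generate $\mathfrak{su}(m)$. Since $\zeta_1=-\omega_1$ lies in $\mathfrak u(m)$ but not in $\mathfrak{su}(m)$, we get $\fh=\mathfrak u(m)$. The invariant forms of this algebra are spanned by the powers of the fundamental form.
\end{proof}

\subsection{The space of solutions}

\begin{epr}\label{prop:rankone}
The module $\W$ is isomorphic to $\g$ if $M=\CH^m$ and $p$ is even, or if $M=\HH^q$ and $p\in\{2,n-2\}$. In all other cases, and in particular for $M=\OH^2$, it is zero.
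\end{epr}

\begin{proof}
The vanishing statement follows from Proposition~\ref{prop:algebraic} and Lemmas \ref{lem:alpha} and \ref{lem:holonomy}. These results also show that in the remaining cases $\xi$ acts on $\W^\fn$ by the scalar $\nu=2$.

Let $\kk_0$ be the centralizer of $\xi$ in $\kk$. It acts on $\fs$ by skew-symmetric derivations preserving $\fv$ and $\fz$, and it acts on $e^{-\mu}\varphi$ through $\varphi$. By the theorem of the highest weight, $\W$ is determined up to isomorphism by the $(\kk_0\oplus\fa)$-module $\W^\fn$. For the adjoint representation the corresponding module is $\fz$, on which $\xi$ acts by $2$. It therefore suffices to show that $\W^\fn\simeq\fz$ as $\kk_0$-modules.

For $M=\CH^m$ and $p=2k$, the space $\W^\fn$ is spanned by $e^{-\mu}(\omega_1-\xi\wedge Z_1)^k$. Both $\W^\fn$ and $\fz$ are lines on which $\kk_0$ acts trivially.

For $M=\HH^q$ we may assume by Hodge duality that $p=2$. The $\kk_0$-equivariant map
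\[
 \W^\fn\longrightarrow\Lambda^2\fz\simeq\fz,\qquad e^{-\mu}\varphi\longmapsto A^{0,2}
\]
is injective by the two lemmas. To see that it is onto, take $\gamma=0$ and
\[
 A=3Z_2\wedge Z_3+\omega_1,\qquad B=-Z_1,\qquad\alpha'=2(\omega_3\wedge Z_2-\omega_2\wedge Z_3).
\]
With $\Theta=J_3V\wedge Z_2-J_2V\wedge Z_3$ one has
\[
 \nabla^N_V(Z_2\wedge Z_3)=\Theta,\qquad\nabla^N_V\omega_1=V\wedge Z_1-\Theta,\qquad V\lrc\alpha'=2\Theta,
\]
and $\nabla^N_VB=J_1V=V\lrc A$. Since $c_V=-1$, equations \eqref{eq:A} and \eqref{eq:B} hold for $X=V$. For $X=Z_1,Z_2,Z_3$, both sides of \eqref{eq:A} are equal to $0$, $2\omega_3$, $-2\omega_2$ respectively, and both sides of \eqref{eq:B} vanish. So we have a solution with $A^{0,2}=3Z_2\wedge Z_3$, and cyclic permutation of the indices gives two more.
\end{proof}

The non-parallel solutions just found correspond, under Lemma~\ref{lem:duality}, to the known forms on $\CP^m$ and $\HP^q$ from \cite{MSKahler} and \cite{DP}.

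\section{The classification}\label{sec:classification}

\subsection{Riemannian products}

Let $M=M_1\times M_2$ be a product of simply connected symmetric spaces of dimensions $n_1,n_2\ge1$, and let $\psi\in\CK^p(M)$ with $2\le p\le n-2$. We use the bigrading of forms and the partial operators $d_i,\delta_i$ as in \cite{MSProducts}. The result of that paper requires compactness, and it fails for conformally flat products, so we give a separate argument.

From now on $X,X'$ denote vector fields on $M_1$ and $Y,Y'$ vector fields on $M_2$. The component of \eqref{eq:ab} of bidegree $(a,b)$, $a+b=p$, reads
\begin{equation}\label{eq:bideg}
\begin{aligned}
 \nabla_X\psi^{a,b}&=X\lrc\alpha^{a+1,b}+X\wedge\beta^{a-1,b},\\
 \nabla_Y\psi^{a,b}&=Y\lrc\alpha^{a,b+1}+Y\wedge\beta^{a,b-1}.
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{eq:partial}
\begin{aligned}
 d_1\psi^{a,b}&=(a+1)\alpha^{a+1,b},&\quad\delta_1\psi^{a,b}&=-(n_1-a+1)\beta^{a-1,b},\\
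 d_2\psi^{a,b}&=(b+1)\alpha^{a,b+1},&\quad\delta_2\psi^{a,b}&=-(n_2-b+1)\beta^{a,b-1},
\end{aligned}
\end{equation}
and therefore
\begin{align}
 b\,d_1\psi^{a,b}&=(a+1)\,d_2\psi^{a+1,b-1},\label{eq:dd}\\
 (n_2-b)\,\delta_1\psi^{a,b}&=(n_1-a+1)\,\delta_2\psi^{a-1,b+1}.\label{eq:deltadelta}
\end{align}
We say that a form of pure bidegree is \emph{conformal Killing along $M_1$} if it satisfies an equation like the first one in \eqref{eq:bideg}. This means that its coefficients in a frame of $\Lambda TM_2$ are conformal Killing forms on each slice $M_1\times\{y\}$. The operators $d_2$ and $\delta_2$ preserve this property, since they commute with $\nabla_X$ and anticommute with $X\lrc$ and $X\wedge$.

\begin{elem}\label{lem:parallel}
If $\psi$ is parallel along $M_1$, then
\[
 \psi\in\Pf^p(M)+\pi_{M_2}^*\Kf^p(M_2)+*\,\pi_{M_2}^*\Kf^{n-p}(M_2).
\]
\end{elem}

\begin{proof}
We have $X\lrc\alpha=0$ and $X\wedge\beta=0$ for all $X$. So $\alpha$ has degree $0$ and $\beta$ has degree $n_1$ along $M_1$. By \eqref{eq:bideg}, $\psi^{0,p}$ is the pull-back of a Killing form, $\psi^{n_1,p-n_1}$ is the Hodge dual of such a pull-back, and the other components are parallel.
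\end{proof}

In the rest of this subsection $M_1$ is irreducible and not flat, with transvection group $G_1$. A form on $M$ is $G_1$-invariant if and only if it is parallel along $M_1$. Let $\V$ be the sum of all non-trivial irreducible $G_1$-modules of finite dimension in the space of forms on $M$. It is preserved by $d_i$, $\delta_i$, the Hodge star and the bidegree projections, and it contains no non-zero form parallel along $M_1$. Since $G_1$ is semisimple, every element of $\CK^p(M)$ is the sum of a $G_1$-invariant element and an element of $\CK^p(M)\cap\V$.

\begin{epr}\label{prop:nonconstant}
If $M_1$ has non-constant curvature, then $\CK^p(M)\cap\V=0$. Thus every conformal Killing $p$-form on $M$ is parallel along $M_1$.
\end{epr}

\begin{proof}
Note that $n_1\ge4$, as $M_1$ is Einstein. By Lemma~\ref{lem:BMS}, a form $\phi\in\V$ of bidegree $(a,b)$ which is conformal Killing along $M_1$ vanishes in each of the following two cases:
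\begin{equation}\label{eq:vanish}
 d_1\phi=0\ \text{ and }\ a\le n_1-2,\qquad\qquad\delta_1\phi=0\ \text{ and }\ a\ge2 .
\end{equation}
Let $\psi\in\CK^p(M)\cap\V$. If $b>0$ and $a\le n_1-3$, then $d_1\psi^{a,b}$ is conformal Killing along $M_1$ by \eqref{eq:dd}. Applying \eqref{eq:vanish} first to $d_1\psi^{a,b}$ and then to $\psi^{a,b}$, we get $\psi^{a,b}=0$. In the same way, \eqref{eq:deltadelta} shows that $\psi^{a,b}=0$ if $b<n_2$ and $a\ge3$.

Next, let $b>0$ and $a=n_1-2$. Then $\psi^{a+1,b-1}=0$ because $n_1-1\ge3$. So $d_1\psi^{a,b}=0$ by \eqref{eq:dd}, and $\psi^{a,b}=0$ by \eqref{eq:vanish}. Similarly, if $b<n_2$ and $a=2$, then $\psi^{1,b+1}=0$, so $\delta_1\psi^{2,b}=0$ and $\psi^{2,b}=0$.

A non-zero component must therefore satisfy both of the conditions
\[
 b=0\ \text{ or }\ a\ge n_1-1,\qquad\qquad b=n_2\ \text{ or }\ a\le1 .
\]
This forces $p\le1$ or $p\ge n-1$, which is excluded.
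\end{proof}

Factors of constant curvature require one more identity. We use the convention $R(X,X')=[\nabla_X,\nabla_{X'}]-\nabla_{[X,X']}$, and we call $\psi^{a,b}$ an \emph{interior} component if $0<a<n_1$ and $0<b<n_2$.

\begin{elem}\label{lem:curvature}
For every interior component there is a form $\chi$ of bidegree $(a,b)$ such that
\[
 R(X,X')\psi^{a,b}=(X\wedge X')_*\chi,\qquad R(Y,Y')\psi^{a,b}=-(Y\wedge Y')_*\chi .
\]
\end{elem}

\begin{proof}
Put $\theta_1=\frac1ad_1\beta^{a-1,b}$ and $\theta_2=\frac1bd_2\beta^{a,b-1}$. By \eqref{eq:partial} we have $\alpha^{a+1,b}=\frac1bd_2\psi^{a+1,b-1}$. Applying $d_2$ to the first equation of \eqref{eq:bideg} for $\psi^{a+1,b-1}$ gives
\[
 \nabla_X\alpha^{a+1,b}=-\tfrac1bX\lrc d_2\alpha^{a+2,b-1}-X\wedge\theta_2 .
\]
The first term on the right vanishes, because $\alpha^{a+1,b}$ is $d_1$-exact and hence $d_1$-closed. Next, $\beta^{a-1,b}$ is a multiple of $\delta_2\psi^{a-1,b+1}$, so it is conformal Killing along $M_1$. It is also a multiple of $\delta_1\psi^{a,b}$, so it is annihilated by $\delta_1$. This proves the first line below, and the second follows by exchanging the factors:
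\begin{align*}
 \nabla_X\alpha^{a+1,b}&=-X\wedge\theta_2,&\nabla_X\beta^{a-1,b}&=X\lrc\theta_1,\\
 \nabla_Y\alpha^{a,b+1}&=-Y\wedge\theta_1,&\nabla_Y\beta^{a,b-1}&=Y\lrc\theta_2 .
\end{align*}
Differentiating \eqref{eq:bideg} and skew-symmetrizing now gives the claim with $\chi=\theta_1-\theta_2$.
\end{proof}

\begin{epr}\label{prop:constant}
If $M_1$ has constant curvature $\kappa\ne0$ and $M$ is not conformally flat, then
\[
 \CK^p(M)\cap\V\subset\pi_{M_1}^*\Kf^p(M_1)+*\,\pi_{M_1}^*\Kf^{n-p}(M_1).
\]
\end{epr}

\begin{proof}
The product of $M_1$ with a line, or with a space of constant curvature $-\kappa$, is conformally flat \cite[1.167]{Besse}. So $n_2\ge2$, and $M_2$ does not have constant curvature $-\kappa$.

Let $\psi\in\CK^p(M)\cap\V$, and let $\psi^{a,b}$ be an interior component. Since $R(X,X')=-\kappa(X\wedge X')_*$ and $0<a<n_1$, the form in Lemma~\ref{lem:curvature} is $\chi=-\kappa\psi^{a,b}$. Hence
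\begin{equation}\label{eq:RY}
 R(Y,Y')\psi^{a,b}=\kappa\,(Y\wedge Y')_*\psi^{a,b}.
\end{equation}
We claim that $\so(TM_2)$ annihilates $\psi^{a,b}$. This is clear from \eqref{eq:RY} if $M_2$ has constant curvature, that curvature being different from $-\kappa$. If $M_2$ is reducible, take $Y$ and $Y'$ tangent to complementary factors. Then $R(Y,Y')=0$, and these elements $Y\wedge Y'$ generate $\so(TM_2)$. If $M_2$ is irreducible of non-constant curvature, then $\psi$ is parallel along $M_2$ by Proposition~\ref{prop:nonconstant}, so the left side of \eqref{eq:RY} vanishes. This proves the claim. As $0<b<n_2$, all interior components of $\psi$ are zero.

If $p\le n_2$, then $\psi^{1,p-1}$ is interior, so $d_1\psi^{0,p}=0$ by \eqref{eq:dd}. Thus $\psi^{0,p}$ is parallel along $M_1$, and it vanishes because it lies in $\V$. The same argument for $*\psi$ gives $\psi^{n_1,p-n_1}=0$. We are left with
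\[
 \psi=\psi^{p,0}+\psi^{p-n_2,n_2},
\]
where the first term can be non-zero only for $p<n_1$. In that case $\psi^{p-1,1}$ is interior, and \eqref{eq:dd} and \eqref{eq:deltadelta} give $d_2\psi^{p,0}=0$ and $\delta_1\psi^{p,0}=0$. So $\psi^{p,0}$ is the pull-back of a Killing form of $M_1$. Applying this to $*\psi$ takes care of the second term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The extension statement is Lemma~\ref{lem:extension}. If $M$ is conformally flat, it admits a conformal immersion into $\mathbb S^n$ \cite{Kuiper}. Pulling back the conformal Killing forms of the sphere and rescaling them shows that the bound $\binom{n+2}{p+1}$ is attained. This proves (i), and we assume from now on that $M$ is not conformally flat.

Let $M$ be irreducible. By Lemma~\ref{lem:duality} we may suppose that it is of non-compact type, since two real modules with isomorphic complexifications are isomorphic. Propositions \ref{prop:higher} and \ref{prop:rankone} then give (ii), (iii) and the irreducible case of (iv).

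Finally let $M=M_0\times M_1\times\dots\times M_l$ be reducible, where $M_0$ is Euclidean or a point and the other factors are irreducible and not flat, with transvection groups $G_1,\dots,G_l$. Here $l\ge1$, as $M$ is not flat. Pull-backs of Killing forms from a factor are Killing, so the right side of (iv) is contained in $\CK^p(M)$.

For the other inclusion, decompose $\CK^p(M)$ into irreducible modules for the semisimple group $G_1\times\dots\times G_l$. A summand on which some $G_i$ acts non-trivially contains no non-zero $G_i$-invariant vector. By Proposition~\ref{prop:nonconstant} the factor $M_i$ then has constant curvature, and by Proposition~\ref{prop:constant} the summand lies in the right side of (iv). The remaining summands consist of forms parallel along $M_1\times\dots\times M_l$. These are parallel if $M_0$ is a point, and otherwise they lie in the right side of (iv) by Lemma~\ref{lem:parallel}. \qed

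\begin{proof}[Proof of Corollary \ref{cor:compact}]
The only compact simply connected conformally flat manifold is the sphere \cite{Kuiper}, for which (a) was recalled in Section~\ref{sec:prelim}. For the other spaces, (a) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:BMS}. For (b), note that a $*$-Killing form is Killing only if it is parallel, and that $\mathbb S^k$ has non-parallel Killing $(n-p)$-forms exactly when $k>n-p$. The claim then follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{ere}
Proofs of the LeBrun--Salamon conjecture, according to which compact quaternionic-K\"ahler manifolds of positive scalar curvature and dimension at least $8$ are symmetric, have recently been announced in \cite{OpenAI} and \cite{HLW}. Granting this, Theorem~\ref{thm:main} extends the theorem of David and Pontecorvo to all degrees $2\le p\le n-2$ in the case of positive scalar curvature. Nothing above depends on these preprints.
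\end{ere}

\begin{thebibliography}{99}

\bibitem{dBM}
V.~del Barco and A.~Moroianu,
\emph{Conformal Killing forms on $2$-step nilpotent Riemannian Lie groups},
Forum Math. \textbf{33} (2021); arXiv:2101.08622.

\bibitem{BMS}
F.~Belgun, A.~Moroianu and U.~Semmelmann,
\emph{Killing forms on symmetric spaces},
Differential Geom. Appl. \textbf{24} (2006), 215--222.

\bibitem{BTV}
J.~Berndt, F.~Tricerri and L.~Vanhecke,
\emph{Generalized Heisenberg Groups and Damek--Ricci Harmonic Spaces},
Lecture Notes in Math. 1598, Springer, Berlin, 1995.

\bibitem{Besse}
A.~L. Besse,
\emph{Einstein Manifolds},
Springer, Berlin, 1987.

\bibitem{David}
L.~David,
\emph{A prolongation of the conformal-Killing operator on quaternionic-K\"ahler manifolds},
Ann. Mat. Pura Appl. (4) \textbf{191} (2012), 595--610.

\bibitem{DP}
L.~David and M.~Pontecorvo,
\emph{A characterization of quaternionic projective space by the conformal-Killing equation},
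J. Lond. Math. Soc. (2) \textbf{80} (2009), 326--340.

\bibitem{GS}
A.~R. Gover and J.~\v{S}ilhan,
\emph{The conformal Killing equation on forms---prolongations and applications},
Differential Geom. Appl. \textbf{26} (2008), 244--266.

\bibitem{HLW}
Z.~Hu, K.~Liu and X.~Wan,
\emph{Transverse rational curves and the LeBrun--Salamon conjecture},
arXiv:2610.10410.

\bibitem{Knapp}
A.~W. Knapp,
\emph{Lie Groups Beyond an Introduction},
2nd ed., Progr. Math. 140, Birkh\"auser, Boston, 2002.

\bibitem{Kuiper}
N.~H. Kuiper,
\emph{On conformally-flat spaces in the large},
Ann. of Math. (2) \textbf{50} (1949), 916--924.

\bibitem{MN}
V.~Matveev and Y.~Nikolayevsky,
\emph{On Killing tensors on Riemannian symmetric spaces},
arXiv:2604.27950.

\bibitem{MSKahler}
A.~Moroianu and U.~Semmelmann,
\emph{Twistor forms on K\"ahler manifolds},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003), 823--845.

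\bibitem{MSProducts}
A.~Moroianu and U.~Semmelmann,
\emph{Twistor forms on Riemannian products},
J. Geom. Phys. \textbf{58} (2008), 1343--1345.

\bibitem{MS}
A.~Moroianu and U.~Semmelmann,
\emph{Conformal Killing $2$-forms on compact symmetric spaces},
arXiv:2609.21773.

\bibitem{NS}
P.-A.~Nagy and U.~Semmelmann,
\emph{Conformal Killing forms in K\"ahler geometry},
Illinois J. Math. \textbf{66} (2022), 349--384.

\bibitem{OpenAI}
OpenAI,
\emph{Contact Fano manifolds and the LeBrun--Salamon conjecture},
preprint (2026), github.com/openai/math.

\bibitem{Semmelmann}
U.~Semmelmann,
\emph{Conformal Killing forms on Riemannian manifolds},
Math. Z. \textbf{245} (2003), 503--527.

\end{thebibliography}
\end{document}
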